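\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lip}{\mathrm{Lip}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\title[Time derivative by the maximum principle]{The time derivative in the parabolic Signorini problem by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Petrosyan and Zeller that solutions of the parabolic Signorini problem have a bounded time derivative. The proof is a comparison with a quadratic polynomial, and the obstacle need only be Lipschitz in time. The same comparison gives the H\"older continuity of the time derivative at regular free boundary points.
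\end{abstract}

\maketitle

\section{Introduction and main results}

Consider, for $n\geq2$, a solution $v$ of the \emph{parabolic Signorini problem}
\begin{align}
\label{eq:v1}
\Delta v-\partial_t v=0&\quad\text{in }Q_1^+,\\
\label{eq:v2}
v\geq\phi,\quad \partial_{x_n}v\leq0,\quad (v-\phi)\partial_{x_n}v=0&\quad\text{on }Q_1',
\end{align}
with a continuous \emph{thin obstacle} $\phi$. We always assume that $v$ and $\nabla v$ are continuous in $Q_1^+\cup Q_1'$, so that \eqref{eq:v2} holds pointwise. This covers the weak solutions of class $H^{3/2,3/4}(Q_1^+\cup Q_1')$ considered in \cite{PZ}. For the physical background see \cite{DL}, and for the regularity theory see \cite{DGPT}.

Arkhipova and Uraltseva \cite{AU} bounded $\partial_t v$ when the initial data lie in $W^2_\infty$. Petrosyan and Zeller \cite{PZ} obtained a purely local bound for $\phi\in H^{4,2}(Q_1')$. Their proof has three steps. The positive and negative parts of the incremental quotients of $v-\phi$ in $t$ are shown to be weak subsolutions across the thin space. The $W^{2,1}_2$ estimate for the Signorini problem, which comes from penalization, bounds them in $L_2$. The local boundedness theorem for subsolutions then bounds them in $L_\infty$. The later work \cite{BDGP} on degenerate equations follows the same route. Quasi-convexity in time is proved in \cite{ACM} under global assumptions on the data, and a lower bound on $\partial_t v$ for fully nonlinear equations is proved in \cite{Ch}.

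We keep the incremental quotients of \cite{PZ} but use no energy estimates, penalization, or theory of weak subsolutions. The only result we quote for the following theorem is the interior derivative estimate for the heat equation.

\begin{theorem}\label{thm:bdd}
Let $v\in L_1(Q_1^+)$ solve \eqref{eq:v1}--\eqref{eq:v2}, and suppose that $|\phi(x',t)-\phi(x',s)|\leq L|t-s|$ in $Q_1'$. Then $\partial_t v$ is locally bounded in $Q_1^+\cup Q_1'$, and
\[
\|\partial_t v\|_{L_\infty(Q_{1/2}^+)}\leq L+C_n\|v\|_{L_1(Q_1^+)}.
\]
\end{theorem}

The right-hand side is at most $C_n(\|v\|_{L_2(Q_1^+)}+\|\phi\|_{H^{4,2}(Q_1')})$, so this contains \cite[Theorem~1.1]{PZ}. The proof is in \S\ref{sec:bdd}. Since $v$ is caloric, $\partial_t v$ grows at most like a power of $1/x_n$ near the thin space, and the maximum principle in a flat box shows that such growth cannot occur. That growth near a hyperplane can be removed in this way is a classical principle for subharmonic functions, associated with Carleman, Levinson, Sj\"oberg and Domar; see \cite{Dom,Log}.

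The same tools give the second theorem of \cite{PZ}, which concerns the regular points of the free boundary $\partial_{Q_1'}\{v>\phi\}$. These points are recalled in \S\ref{sec:cont}.

\begin{theorem}\label{thm:cont}
Let $v\in H^{3/2,3/4}(Q_1^+\cup Q_1')$ solve \eqref{eq:v1}--\eqref{eq:v2} with $\phi\in H^{4,2}(Q_1')$. Then each regular free boundary point has a neighborhood in $Q_1^+\cup Q_1'$ in which $\partial_t v$ exists, is continuous, and equals $\partial_t\phi$ on the coincidence set $\{v=\phi\}\cap Q_1'$.
\end{theorem}

Theorem~\ref{thm:holder} below gives the quantitative form, with H\"older exponent $1/2$. The proof in \cite{PZ} uses the Lipschitz regularity of the free boundary, thermal capacity, and an iteration over scales. An independent approach, at points where the coincidence set has positive density, is given in \cite{ACM}. We work at a single scale and bound the time derivative of $v-\phi$ by a spatial derivative. This is the directional monotonicity method, used for spatial directions in \cite{ACS} and \cite[\S11]{DGPT}, and for space-time directions in the two-phase membrane problem in \cite{SUW}. Our quadratic barrier is a variant of the one used in \cite{ACS,DGPT}.

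\subsection*{Notation}
\begin{itemize}
\item We write $x=(x',x_n)\in\R^{n-1}\times\R$, and $\nabla$ for the gradient in $x$. Constants $C_n$ depend only on $n$.
\item $Q_r(x_0,t_0)=B_r(x_0)\times(t_0-r^2,t_0]$, and $Q_r^+$, $Q_r'$ are its parts in $\{x_n>0\}$ and $\{x_n=0\}$. The center is omitted when it is the origin. Time derivatives at $t=0$ are taken from the left.
\item $\|(x,t)\|=\max\{|x|,|t|^{1/2}\}$, which satisfies the triangle inequality.
\item $C^{2,1}$ means twice continuously differentiable in $x$ and once in $t$. The parabolic H\"older classes $H^{\ell,\ell/2}$ are those of \cite[\S2.2]{DGPT}.
\item $\|f\|_{\Lip}$ is $\sup|f|$ plus the Euclidean Lipschitz constant of $f$ in $(x,t)$.
\end{itemize}

\section{Boundedness of the time derivative}\label{sec:bdd}

Fix $k:=n+4$. If $g$ is caloric in $Q_1^+$, the interior estimates for the heat equation \cite[\S2.3.3, Theorem~9]{Ev}, applied in $Q_{x_n/8}(x,t)$, give
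\begin{equation}\label{eq:int}
|\nabla g|+|\partial_t g|\leq C_n\|g\|_{L_1(Q_1^+)}\,x_n^{-k}\quad\text{in }Q_{7/8}^+.
\end{equation}
Let $K$ be the closure of $Q_{3/4}^+$. Call a function $w$ \emph{admissible} if $w$ and $\nabla w$ are continuous on $K$, $w$ is $C^{2,1}$ where $x_n>0$, and
\begin{equation}\label{eq:adm}
\partial_{x_n}w\geq0\quad\text{on }K\cap\{x_n=0\}\cap\{w>0\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:bdd}]
For $0<h<1/16$ put
\[
w(x,t)=\frac{v(x,t_1)-v(x,t_2)}{h}-L,
\]
where $(t_1,t_2)$ stands for either $(t,t-h)$ or $(t-h,t)$. This function is admissible. Indeed, if $w(x',0,t)>0$, then
\[
v(x',0,t_1)>v(x',0,t_2)+Lh\geq\phi(x',t_2)+Lh\geq\phi(x',t_1).
\]
Hence $\partial_{x_n}v(x',0,t_1)=0$, while $\partial_{x_n}v(x',0,t_2)\leq0$, and \eqref{eq:adm} follows. Moreover, $w$ is caloric for $x_n>0$, and by \eqref{eq:int}
\begin{equation}\label{eq:growth}
w\leq C_n\|v\|_{L_1(Q_1^+)}\,x_n^{-k}\quad\text{in }K\cap\{x_n>0\}.
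\end{equation}
We remove the factor $x_n^{-k}$ by means of two lemmas. They allow a right-hand side in the equation, which will be needed in \S\ref{sec:cont}.

\begin{lemma}\label{lem:box}
Let $w$ be admissible, $r>0$, $0<4n\delta^2\leq1$ with $\delta>0$, and $0\leq y_n\leq\delta r$. Suppose that the box
\[
S=\{|x'-y'|\leq r,\ \ 0\leq x_n\leq\delta r,\ \ s-r^2\leq t\leq s\}
\]
lies in $K$, and that for some $M>0$ and $m\in\R$
\[
w\leq M\ \text{ in }S,\qquad w\leq m\ \text{ on }S\cap\{x_n=\delta r\},
\]
and $(\Delta-\partial_t)w\geq-M/r^2$ in $S\cap\{x_n>0\}$. Then
\[
w(y,s)\leq a:=\max\{m+4n\delta^2M,\,0\}.
\]
\end{lemma}

\begin{proof}
Since $P(y,s)\leq a$ for the polynomial
\[
P=a+\frac{2M}{r^2}\Big(|x'-y'|^2+(s-t)-nx_n(x_n+\delta r)\Big),
\]
it suffices to show that $w\leq P$ in $S$. Suppose that $w-P$ has a positive maximum. Note that $nx_n(x_n+\delta r)\leq2n\delta^2r^2\leq r^2/2$ in $S$. Thus $P\geq M$ where $|x'-y'|=r$ or $t=s-r^2$, and $P\geq m$ where $x_n=\delta r$, so the maximum is not on these faces. It is not on $\{x_n=0\}$ either, since there we would have $w>P\geq0$, and so $\partial_{x_n}(w-P)\geq2n\delta M/r>0$ by \eqref{eq:adm}. At any other point of $S$ a maximum forces $(\Delta-\partial_t)(w-P)\leq0$. This is impossible, because $(\Delta-\partial_t)P=-2M/r^2$.
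\end{proof}

Observe that every point of $S$ is within $\|\cdot\|$-distance $2r$ of $(y,s)$.

\begin{lemma}\label{lem:growth}
Let $w$ be admissible and $A\geq0$. If $w\leq Ax_n^{-k}$ and $(\Delta-\partial_t)w\geq-A$ in $K\cap\{x_n>0\}$, then $w\leq C_nA$ on the closure of $Q_{1/2}^+$.
\end{lemma}

\begin{proof}
Let $d(x,t)=3/4-\|(x,t)\|$, and let $d^kw$ attain its maximum over $K$ at $z=(y,s)$. As $d\geq1/4$ on $Q_{1/2}^+$, it suffices to prove $d(z)^kw(z)\leq C_nA$. We may therefore assume $d(z)>0$ and $w(z)>A$. Put $r=d(z)/4$, and define $\delta>0$ by $4n\delta^2\,2^k=1/2$. The required bound follows once we show
\begin{equation}\label{eq:claim}
w(z)\leq2A(\delta r)^{-k}.
\end{equation}
If $y_n\geq\delta r$, this holds by hypothesis. Otherwise consider the box $S$ of Lemma~\ref{lem:box}. On $S$ we have $d\geq d(z)/2$, so $S\subset K$, and $w\leq M:=2^kw(z)$ there by the choice of $z$. Also $M/r^2\geq A$. Lemma~\ref{lem:box} with $m=A(\delta r)^{-k}$ gives
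\[
w(z)\leq A(\delta r)^{-k}+\tfrac12w(z),
\]
which is \eqref{eq:claim}.
\end{proof}

By \eqref{eq:growth}, Lemma~\ref{lem:growth} applies to both choices of $(t_1,t_2)$ and yields
\[
|v(x,t)-v(x,t-h)|\leq\big(L+C_n\|v\|_{L_1(Q_1^+)}\big)h\quad\text{on the closure of }Q_{1/2}^+.
\]
Letting $h\to0$ proves the estimate. Local boundedness in $Q_1^+\cup Q_1'$ follows by translation and scaling.
\end{proof}

\section{H\"older continuity at regular points}\label{sec:cont}

The function $u=v-\phi$ satisfies
\begin{align}
\label{eq:u1}
\Delta u-\partial_t u=f&\quad\text{in }Q_1^+,\\
\label{eq:u2}
u\geq0,\quad\partial_{x_n}u\leq0,\quad u\,\partial_{x_n}u=0&\quad\text{on }Q_1',
\end{align}
where $f=\partial_t\phi-\Delta_{x'}\phi$ is Lipschitz in $(x,t)$ if $\phi\in H^{4,2}(Q_1')$. In this section $u\in H^{3/2,3/4}(Q_1^+\cup Q_1')$ is any solution of \eqref{eq:u1}--\eqref{eq:u2} with $\|f\|_{\Lip}<\infty$. We extend $u$ and $f$ evenly in $x_n$ and put $\Lambda=\{u=0\}\cap Q_1'$. The extension solves \eqref{eq:u1} in $Q_1\setminus\Lambda$, and hence is $C^{2,1}$ there.

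If $(\Delta-\partial_t)g=f$ in $Q_1^+$, then \eqref{eq:int} becomes
\begin{equation}\label{eq:intf}
|\nabla g|+|\partial_t g|\leq C_n\big(\|g\|_{L_1(Q_1^+)}+\|f\|_{\Lip}\big)x_n^{-k}\quad\text{in }Q_{7/8}^+.
\end{equation}
To see this, extend $f$ to a compactly supported Lipschitz function of comparable norm, and let $G(x,t)$ be the heat kernel. The space-time convolution $G*f$ and its first derivatives in $x$ and $t$ are bounded by $C_n\|f\|_{\Lip}$, and \eqref{eq:int} applies to $g+G*f$. With \eqref{eq:intf} in place of \eqref{eq:int} and $L=0$, the proof of Theorem~\ref{thm:bdd} shows that $\partial_t u$ is bounded in $Q_{1/2}^+$.

Let $(x_0,t_0)$ be a free boundary point, and let $\psi\in C_0^\infty(B_1)$ be a nonnegative cutoff equal to $1$ near $x_0$. Set
\begin{gather*}
H(r)=\frac1{r^2}\int_{t_0-r^2}^{t_0}\int_{\R^n}\psi^2u^2\,G(x-x_0,t_0-t)\,dx\,dt,\\
u_r(x,t)=\frac{u(x_0+rx,t_0+r^2t)}{H(r)^{1/2}},\qquad u_0(x)=\Re(x_{n-1}+ix_n)^{3/2}.
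\end{gather*}
The point is \emph{regular} if its frequency, in the sense of \cite{DGPT}, is $3/2$; that is, the blowups there are multiples of rotations of $u_0$. Precisely, at a regular point one has \cite[\S\S7--8]{DGPT}:
\begin{enumerate}
\item[(i)] $r^2/H(r)^{1/2}\to0$ as $r\to0$;
\item[(ii)] after a rotation of the $x'$ variables, $u_{\rho_j}\to cu_0$ for some $c>0$ and some sequence $\rho_j\to0$, in $L_2$ on compact subsets of $\{x_n\geq0,\ t<0\}$.
\end{enumerate}
We use nothing else about regular points. We first check that the convergence in (ii) extends up to $t=0$. This is standard (compare \cite[\S9]{DGPT}), and we include it for completeness.

\begin{lemma}\label{lem:conv}
At a regular point there are $r_j\to0$ and $a_j>0$ such that $r_j^2/a_j\to0$ and $u(x_0+r_jx,t_0+r_j^2t)/a_j\to u_0$ in $L_1(Q_1^+)$.
\end{lemma}

\begin{proof}
Translate $(x_0,t_0)$ to the origin, and let $r$ be small. Choose $s\in(-r^2,-r^2/2)$ with $\int(\psi u)^2(y,s)G(y,-s)\,dy\leq2H(r)$. On $\{\psi u\neq0\}$ we have $(\Delta-\partial_t)|\psi u|\geq-N$, with $N$ independent of $r$. So the maximum principle gives, for $(x,t)\in Q_{r/2}$,
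\[
|u(x,t)|\leq\int_{\R^n}|\psi u|(y,s)\,G(x-y,t-s)\,dy+Nr^2.
\]
Since $r^2/4\leq t-s\leq|s|\leq r^2$,
\[
\frac{G(x-y,t-s)^2}{G(y,-s)}\leq C_nr^{-n}\exp\frac{2|x|^2-|y-2x|^2}{4|s|},
\]
and the integral of this in $y$ is at most $C_n$. By the Cauchy--Schwarz inequality, $|u|\leq C_nH(r)^{1/2}+Nr^2$ in $Q_{r/2}$. By (i), the $u_{\rho_j}$ are then uniformly bounded in $Q_{1/2}^+$, so by (ii) they converge to $cu_0$ in $L_1(Q_{1/2}^+)$. Take $r_j=\rho_j/2$ and $a_j=2^{-3/2}cH(\rho_j)^{1/2}$.
\end{proof}

The main step is another application of the two lemmas of \S\ref{sec:bdd}. We write $e=e_{n-1}$.

\begin{proposition}\label{prop:mono}
There is $\epsilon>0$, depending only on $n$, with the following property. If $u$ solves \eqref{eq:u1}--\eqref{eq:u2} and $\|u-u_0\|_{L_1(Q_1^+)}+\|f\|_{\Lip}<\epsilon$, then
\[
|\partial_t u|\leq\partial_eu\quad\text{in }Q_{1/4}^+.
\]
\end{proposition}

\begin{proof}
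For $\sigma=\pm1$ and $0<h<1/16$ put
\[
w(x,t)=\frac{u(x,t-h)-u(x+he,t-h+\sigma h)}{h}.
\]
If $w(x',0,t)>0$, then $u(x',0,t-h)>0$, so \eqref{eq:u2} shows that $w$ is admissible. Also $(\Delta-\partial_t)w\geq-2\epsilon$ for $x_n>0$.

With $\zeta=x_{n-1}+ix_n$ we have $x_n=2\Re\zeta^{1/2}\,\Im\zeta^{1/2}\leq2\Re\zeta^{1/2}$ in $Q_1^+$. Hence $\partial_eu_0=\frac32\Re\zeta^{1/2}\geq\frac34x_n$. Now $-w$ is the average of $\partial_eu+\sigma\partial_tu$ over a segment on which $x_n$ is constant. Applying \eqref{eq:intf} to $u-u_0$, we obtain
\begin{equation}\label{eq:w}
w\leq C_n\epsilon\,x_n^{-k}-\tfrac34x_n\quad\text{in }K\cap\{x_n>0\}.
\end{equation}
By Lemma~\ref{lem:growth}, $w\leq M:=C_n'\epsilon$ on the closure of $Q_{1/2}^+$, where $C_n'\geq2$ depends only on $n$.

Take $r=1/8$ and $\delta=1/(2\sqrt n)$. By \eqref{eq:w}, we can fix $\epsilon$ so small that $w\leq-M$ wherever $x_n\geq\delta r$. If $(y,s)\in Q_{1/4}^+$ and $y_n<\delta r$, the box $S$ lies in the closure of $Q_{1/2}^+$, and Lemma~\ref{lem:box} with $m=-M$ gives $w(y,s)\leq0$. Thus $w\leq0$ throughout $Q_{1/4}^+$. Letting $h\to0$, we get $\partial_eu+\sigma\partial_tu\geq0$ for both signs.
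\end{proof}

The next statement contains Theorem~\ref{thm:cont}, as well as \cite[Theorem~3.2]{PZ}.

\begin{theorem}\label{thm:holder}
Let $u\in H^{3/2,3/4}(Q_1^+\cup Q_1')$ solve \eqref{eq:u1}--\eqref{eq:u2} with $\|f\|_{\Lip}<\infty$, and let $(x_0,t_0)$ be a regular point. Then $\partial_tu$ exists and is continuous in a neighborhood $U$ of $(x_0,t_0)$ in $Q_1^+\cup Q_1'$, and it vanishes on $\Lambda\cap U$. Moreover, for some $C=C_u(x_0,t_0)$,
\[
|\partial_tu(x,t)|\leq C\big(|x-x_0|^2+|t-t_0|\big)^{1/4}\quad\text{in }U\cup(Q_{1/2}\setminus\Lambda).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:conv}, we can fix $r=r_j$ and $a=a_j$ such that the function $u(x_0+rx,t_0+r^2t)/a$ satisfies the hypothesis of Proposition~\ref{prop:mono}. Indeed, the right-hand side of its equation has norm at most $(r^2/a)\|f\|_{\Lip}$. Since $u$ is continuous, the hypothesis still holds with $t_0$ replaced by $t_1=\min\{t_0+\tau,0\}$, for a small $\tau\in(0,r^2/16)$. The set
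\[
U=Q_{r/4}(x_0,t_1)\cap\{x_n\geq0\}
\]
is a neighborhood of $(x_0,t_0)$ in $Q_1^+\cup Q_1'$, and scaling back gives $|\partial_tu|\leq r^{-1}\partial_eu$ in $U\cap\{x_n>0\}$.

Let $(y,s)\in\Lambda\cap U$. As $u\geq0$ on $Q_1'$, we have $\partial_eu(y,s)=0$. Since $\nabla u\in H^{1/2,1/4}$, it follows that
\begin{equation}\label{eq:final}
|\partial_tu(x,t)|\leq C\big(|x-y|^2+|t-s|\big)^{1/4}
\end{equation}
in $U\cap\{x_n>0\}$, and by continuity in $U\setminus\Lambda$. Integrating in $t$ at $x=(y',x_n)$ and letting $x_n\to0$ gives $|u(y,t)-u(y,s)|\leq C|t-s|^{5/4}$, so $\partial_tu(y,s)=0$. Hence \eqref{eq:final} holds in all of $U$, and $\partial_tu$ is continuous there.

Finally, take $(y,s)=(x_0,t_0)$. The estimate extends to $Q_{1/2}\setminus\Lambda$ with a larger $C$, because $\partial_tu$ is even in $x_n$ and bounded on that set.
\end{proof}

\begin{remark}
It is noted in \cite{PZ} that, for the boundedness of $\partial_tv$, the assumption $\phi\in H^{4,2}$ may be replaced by $\partial_t(\Delta_{x'}\phi-\partial_t\phi)\in L_\infty(Q_1')$. In that case $\partial_t\phi$ solves a heat equation in $Q_1'$ with bounded right-hand side. It is therefore locally bounded, and Theorem~\ref{thm:bdd} applies in smaller cylinders.
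\end{remark}

\end{document}
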